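\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Lan}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Coordinate permutations and the L\'evy property]{Coordinate permutations and the L\'evy property of isometry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a countable distance value set with $\inf\Delta=0$. Dai, Gao and Ya\~nez proved that the isometry group of the Urysohn $\Delta$-metric space has the strong L\'evy property, and that every countable omnigenous locally finite group is the union of a witnessing sequence. They also established the strong L\'evy property for the automorphism groups of Urysohn structures in Lipschitz signatures. We obtain all of these results from one short, self-contained argument. Its main ingredient is an explicit map into a finite-dimensional cube under which a given isometry becomes, up to a small error, a permutation of the coordinates. The proof uses neither Solecki's extension theorem, nor amalgamation of group actions, nor residual finiteness of free products.
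\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\mu$ denotes the normalized counting measure on the finite group under discussion. A topological group has the \emph{strong L\'evy property} if it contains finite subgroups $G_0\leq G_1\leq\cdots$ such that
\begin{itemize}
\item[(i)] $\bigcup_n G_n$ is dense, and
\item[(ii)] $\mu(OA_n\cap G_n)\to 1$ whenever $O$ is a neighborhood of the identity and the sets $A_n\subseteq G_n$ satisfy $\liminf_n\mu(A_n)>0$.
\end{itemize}
Such a chain is a \emph{witnessing sequence}. With compact subgroups in place of finite ones, this is the L\'evy property of Gromov and Milman \cite{GM}, who showed that it implies extreme amenability.

Pestov \cite{Pestov} found a witnessing sequence in the isometry group of the Urysohn space $\U$. Dai, Gao and Ya\~nez \cite{DGY} extended his theorem in three directions:
\begin{enumerate}
\item[(a)] $\Iso(\U_\Delta)$ has the strong L\'evy property for every countable distance value set $\Delta$ with $\inf\Delta=0$;
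\item[(b)] the union of the witnessing sequence in (a) can be any prescribed countable omnigenous locally finite group;
\item[(c)] $\Iso(\U_\Lan)$ has the strong L\'evy property for every Lipschitz continuous signature $\Lan$.
\end{enumerate}

Our purpose is to give a simpler proof of these results. The main difficulty is to adjoin an approximation of a given isometry to a finite group while keeping the group finite. We do this with a single formula, \eqref{eq:phi} below, and the enlarged group is just a symmetric group. The only facts about $\U_\Delta$ and $\U_\Lan$ that we need are their defining properties. As a by-product, the conclusion of (b) also holds in the setting of (c).

Section~\ref{sec:review} describes the earlier proofs and what we borrow from them. Section~\ref{sec:tools} contains three elementary lemmas. We prove (a) and (b) in Section~\ref{sec:main}, and (c) in Section~\ref{sec:logic}.

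\section{A Review of Known Proofs}\label{sec:review}

Pestov \cite{Pestov} builds his chain by alternating two steps. The first adjoins an approximation of a new isometry; it uses maximal invariant metrics on free products and the residual finiteness of these groups. The second produces concentration by passing to a finite power with the normalized Hamming metric. Approximation by path metrics on finite quotients also underlies recent work of Alekseev and Thom \cite{AT}, and an argument similar to Pestov's has been applied to universal valued abelian groups by Codenotti and Lupini \cite{CL}.

In \cite{DGY} the first step is replaced by exact extension theorems. For (a) and (c) these are the theorems of \cite{EGLM} and \cite{GR} that finite actions form Fra\"iss\'e classes. For (b) it is the coherent form of Solecki's theorem on extending partial isometries \cite{Solecki,SS}, together with a lemma of \cite{EGLM} on extending an action to a larger group. (A short proof of Solecki's original theorem is given in \cite{HKN}.) Since Hamming averages need not lie in $\Delta$, the second step requires a remetrization theorem, proved in \cite[Section 5]{DGY} by a case analysis of perturbed triangles, and a concentration estimate for the perturbed metric.

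We keep Pestov's recursive scheme and his use of powers. From \cite[Section 7]{DGY}, which builds on \cite{EGLM}, we take the way in which omnigenousness enters and the device of adjoining a copy of a group to make its action faithful. All the extension theorems are replaced by Lemma~\ref{lem:perm}. Its proof combines a cutoff by word length with two classical ideas: the Fr\'echet--Kuratowski embedding, and the completion of partial permutations of a ball, familiar from the proof that free groups are residually finite. The remetrization theorem is replaced by the well-known device of rounding distances upward.

\section{Approximation, Rounding and Concentration}\label{sec:tools}

\subsection{Approximating an isometry by a permutation}

A metric space $(U,d)$ is \emph{ultrahomogeneous} if every isometry between finite subsets of $U$ extends to an element of $\Iso(U)$. All actions below are by isometries, and they need not be faithful.

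\begin{lemma}\label{lem:perm}
Let $X\subseteq Z$ be nonempty finite subsets of an ultrahomogeneous metric space $U$, and let $G\leq G'$ be finite groups, with $G$ acting on $X$. Let $f\in\Iso(U)$, and let $\delta,D>0$ with $D\geq\diam Z$. Then there are a finite group $K\geq G'$ acting on a metric space $(E,d_E)$ of diameter at most $D$, an element $\sigma\in K$, and a map $\varphi\colon U\to E$ such that:
\begin{enumerate}
\item[(a)] $\varphi$ is isometric on $Z$;
\item[(b)] $\varphi(kx)=k\varphi(x)$ for all $k\in G$ and $x\in X$;
\item[(c)] $d_E(\sigma\varphi(x),\varphi(fx))\leq\delta$ for all $x\in U$;
\item[(d)] for each $\tau\in K$ there is $\theta\in\Iso(U)$ such that, for all $x,y\in Z$,
\[ d_E(\tau\varphi(x),\varphi(y))\geq\min\{D,d(\theta x,y)\}. \]
\end{enumerate}
\end{lemma}

Clause (d) will be used only in Section~\ref{sec:logic}.

\begin{proof}
For each $k\in G$, extend the map $x\mapsto k^{-1}x$ on $X$ to some $a_k\in\Iso(U)$, taking $a_e=\id$. No compatibility between these extensions is required. Choose a set $T\ni e$ of representatives for the right cosets of $G$ in $G'$, and put $a_{kt}=a_k$ for $k\in G$ and $t\in T$. Then
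\begin{equation}\label{eq:a}
a_{kg}(kx)=a_g(x)\qquad(k\in G,\ g\in G',\ x\in X).
\end{equation}
Put $s_g=a_gf^{-1}a_g^{-1}$, and let $|w|$ denote word length in the subgroup of $\Iso(U)$ generated by the finite set $\{s_g^{\pm1}\colon g\in G'\}$. Fix an integer $N\geq D/\delta$, and let $W$ be the finite ball $\{w\colon |w|\leq N\}$ of this subgroup. Define
\[ I=G'\times W,\qquad K=\Sym(I),\qquad E=[0,D]^{I\times Z}, \]
and let $d_E$ be the supremum metric. We regard $G'$ as a subgroup of $K$ via $k(g,w)=(kg,w)$. The group $K$ acts on $E$ by permuting coordinates: $(\tau\xi)(\tau i,z)=\xi(i,z)$. Finally, define
\begin{equation}\label{eq:phi}
\varphi(x)(g,w,z)=\min\bigl\{D,\ \delta|w|+d(wa_gx,z)\bigr\}.
\end{equation}

(a) Every coordinate of $\varphi$ is $1$-Lipschitz. For $x,y\in Z$, the values of $\varphi(x)$ and $\varphi(y)$ at $(e,\id,y)$ are $d(x,y)$ and $0$.

(b) By \eqref{eq:a}, we have $\varphi(kx)(kg,w,z)=\varphi(x)(g,w,z)$.

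(c) The map $(g,w)\mapsto(g,ws_g)$, defined when $ws_g\in W$, is a partial injection of the finite set $I$. Extend it to a permutation $\sigma$. We must show that for all $i=(g,w)\in I$ and $z\in Z$,
\begin{equation}\label{eq:shift}
|\varphi(x)(i,z)-\varphi(fx)(\sigma i,z)|\leq\delta.
\end{equation}
If $i$ is in the domain of the partial injection, this holds because $ws_ga_gfx=wa_gx$ and the lengths of $w$ and $ws_g$ differ by at most $1$. Otherwise $\sigma i=(g',w')$ is outside its range. Thus neither $ws_g$ nor $w's_{g'}^{-1}$ is in $W$. This forces $|w|=|w'|=N$, so both terms in \eqref{eq:shift} equal $D$.

(d) Write $\tau^{-1}(e,\id)=(g,w)$ and put $\theta=wa_g$. At the coordinate $(e,\id,y)$, the value of $\varphi(y)$ is $0$, while that of $\tau\varphi(x)$ is $\varphi(x)(g,w,y)\geq\min\{D,d(\theta x,y)\}$.
\end{proof}

\subsection{Rounding a metric}

\begin{definition}[{\cite[Definition 2.5]{EGLM}}]
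A nonempty set $\Delta\subseteq(0,\infty)$ is a \emph{distance value set} if it is closed under the operation $(s,t)\mapsto\min\{s+t,\sup\Delta\}$. A metric with values in $\Delta\cup\{0\}$ is called a \emph{$\Delta$-metric}.
\end{definition}

\begin{lemma}\label{lem:round}
Let $F$ be a nonempty finite subset of a distance value set $\Delta$, and let $D=\max F$. There is a nondecreasing map $t\mapsto\lceil t\rceil$ on $[0,D]$, with $\lceil t\rceil\geq t$ for all $t$ and $\lceil t\rceil=t$ for $t\in F$, such that $\lceil\rho\rceil$ is a $\Delta$-metric whenever $\rho$ is a metric bounded by $D$.
\end{lemma}

\begin{proof}
Let $S$ consist of the numbers $\min\{D,s\}$, where $s$ is a finite sum of elements of $F$, with repetitions and the empty sum allowed. Then $S$ is finite and $F\cup\{0\}\subseteq S\subseteq\Delta\cup\{0\}$. Put $\lceil t\rceil=\min\{s\in S\colon s\geq t\}$. Only the triangle inequality needs checking. If $t,t_1,t_2\in[0,D]$ and $t\leq t_1+t_2$, then $\min\{D,\lceil t_1\rceil+\lceil t_2\rceil\}$ belongs to $S$ and is at least $t$. Hence $\lceil t\rceil\leq\lceil t_1\rceil+\lceil t_2\rceil$.
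\end{proof}

\subsection{Concentration on finite powers}

The following weak form of the standard martingale estimate (see \cite{MS}) is enough for us.

\begin{lemma}\label{lem:conc}
Let $K$ be a finite group, and equip $K^m$ with the metric $\lambda(\alpha,\beta)=|\{l\colon\alpha_l\neq\beta_l\}|/m$. If $A,C\subseteq K^m$ are at distance at least $t>0$ from each other, then $\mu(A)\mu(C)\leq1/(mt^2)$.
\end{lemma}

\begin{proof}
We may assume that $A\neq\varnothing$. Let $\psi=\lambda(\cdot,A)$, and let $\psi_l$ be its conditional expectation given the first $l$ coordinates. Changing one coordinate changes $\psi$ by at most $1/m$, so $|\psi_l-\psi_{l-1}|\leq1/m$. These $m$ differences are orthogonal, whence $\Var\psi\leq1/m$. Since $\psi=0$ on $A$ and $\psi\geq t$ on $C$, we also have
\[ \Var\psi=\frac12\iint(\psi(\alpha)-\psi(\beta))^2\,d\mu(\alpha)\,d\mu(\beta)\geq t^2\mu(A)\mu(C).\qedhere \]
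\end{proof}

\section{The L\'evy Property of $\Iso(\U_\Delta)$ and of Omnigenous Groups}\label{sec:main}

For a countable distance value set $\Delta$, the \emph{Urysohn $\Delta$-metric space} $\U_\Delta$ is the countable ultrahomogeneous $\Delta$-metric space into which all finite $\Delta$-metric spaces embed. Consequently it has the \emph{Urysohn property}: a finite $\Delta$-metric space extending a finite set $Z\subseteq\U_\Delta$ embeds into $\U_\Delta$ by a map which is the identity on $Z$. We give $\Iso(\U_\Delta)$ the topology of pointwise convergence with respect to the metric. It is separable and metrizable.

\begin{definition}
Let a finite group $\Gamma$ act on a metric space $Y$, and let $X\subseteq Y$. The action is \emph{$\delta$-concentrated on $X$} if the set
\[ B=\{\gamma\in\Gamma\colon d(\gamma x,x)\leq\delta\text{ for all }x\in X\} \]
satisfies $\mu(A)(1-\mu(BA))\leq\delta$ for every $A\subseteq\Gamma$.
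\end{definition}

The three lemmas combine to give the recursive step.

\begin{proposition}\label{prop:step}
Let $f\in\Iso(\U_\Delta)$ and $\delta\in\Delta$. Let $X,Z\subseteq\U_\Delta$ be nonempty finite sets with $X\cup f(X)\subseteq Z$, and let $G\leq G'$ be finite groups, with $G$ acting on $X$. Then there are a finite group $\Gamma\geq G'$, a finite set $Y$ with $Z\subseteq Y\subseteq\U_\Delta$, and a faithful action of $\Gamma$ on $Y$ such that:
\begin{itemize}
\item it extends the action of $G$ on $X$;
\item some $\sigma\in\Gamma$ satisfies $d(\sigma x,fx)\leq\delta$ for all $x\in X$;
\item it is $\delta$-concentrated on $X$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F\subseteq\Delta$ be a finite set containing $\delta$ and all nonzero distances in $Z$, and let $D=\max F$. Take $K$, $E$, $\sigma$ and $\varphi$ from Lemma~\ref{lem:perm}, and identify $Z$ with its isometric copy $\varphi(Z)$. Fix an integer $m\geq D^2/\delta^3$. The group $\Gamma=K^m$ acts coordinatewise on $E^m$, preserving the metric
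\[ \rho(\xi,\eta)=\frac1m\sum_{l=1}^m d_E(\xi_l,\eta_l). \]
Identify $K$ and $E$ with the diagonals of $K^m$ and $E^m$, so that $G'\leq\Gamma$ and $Z\subseteq E^m$.

Let $Y$ be the disjoint union of the finite set $\Gamma Z\subseteq E^m$ and a copy of $\Gamma$. Extend $\rho$ to $Y$ by placing each point of this copy at distance $D$ from all other points. Letting $\Gamma$ act on the copy by left translation, we get a faithful action on $(Y,\rho)$.

By Lemma~\ref{lem:round}, $d_Y=\lceil\rho\rceil$ is a $\Gamma$-invariant $\Delta$-metric on $Y$ which agrees with $d$ on $Z$. Moreover, since $\delta\in F$,
\begin{equation}\label{eq:small}
\rho(\xi,\eta)\leq\delta\quad\Longrightarrow\quad d_Y(\xi,\eta)\leq\delta.
\end{equation}
By the Urysohn property, we may regard $(Y,d_Y)$ as a subspace of $\U_\Delta$ containing $Z$. The first two conclusions now follow from Lemma~\ref{lem:perm}(b),(c) and \eqref{eq:small}.

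For the third, suppose that $\gamma,\alpha\in\Gamma$ and $\lambda(\gamma,\alpha)\leq\delta/D$. Then at most $m\delta/D$ coordinates of $\gamma\alpha^{-1}$ are nontrivial, so $\rho(\gamma\alpha^{-1}x,x)\leq\delta$ for all $x\in X$. By \eqref{eq:small}, $\gamma\in B\alpha$. Thus every $A\subseteq\Gamma$ is at distance at least $\delta/D$ from $\Gamma\setminus BA$, and Lemma~\ref{lem:conc} gives
\[ \mu(A)(1-\mu(BA))\leq\frac{D^2}{m\delta^2}\leq\delta.\qedhere \]
\end{proof}

\begin{definition}[{\cite[Definition 5.2]{EGLM}}]
A group $H$ is \emph{omnigenous} if, whenever $G'$ is a finite subgroup of $H$ and $\Gamma$ is an abstract finite group containing $G'$, there are a finite group $G''$ with $G'\leq G''\leq H$ and a surjective homomorphism $\Psi\colon G''\to\Gamma$ which is the identity on $G'$.
\end{definition}

We can now prove the main theorem.

\begin{theorem}[Dai--Gao--Ya\~nez {\cite[Theorem 7.8]{DGY}}]\label{thm:main}
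Suppose that $\Delta$ is a countable distance value set and $\inf\Delta=0$. Then every countable omnigenous locally finite group $H$ is isomorphic to a dense subgroup of $\Iso(\U_\Delta)$ which has the strong L\'evy property in the subspace topology.
\end{theorem}

\begin{proof}
Enumerate $H=\{h_n\}_{n\geq0}$ and $\U_\Delta=\{x_n\}_{n\geq0}$. Let $(f_n)_{n\geq 0}$ list a countable dense subset of $\Iso(\U_\Delta)$, with each term repeated infinitely often, and choose $\delta_n\in\Delta$ with $\delta_n\to0$. Starting from $G_0=\{e\}$ and $X_0=\{x_0\}$, we construct increasing sequences of finite groups $G_n\leq H$ and finite sets $X_n\subseteq\U_\Delta$, with actions of $G_n$ on $X_n$, each extending the previous one, such that:
\begin{enumerate}
\item $x_{n+1}\in X_{n+1}$, $h_n\in G_{n+1}$, and $h_n$ moves a point of $X_{n+1}$ unless $h_n=e$;
\item some $g\in G_{n+1}$ satisfies $d(gx,f_nx)\leq\delta_n$ for all $x\in X_n$;
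\item the action of $G_{n+1}$ is $\delta_n$-concentrated on $X_n$.
\end{enumerate}

Given the action of $G_n$ on $X_n$, apply Proposition~\ref{prop:step} to it with
\[ f=f_n,\quad\delta=\delta_n,\quad Z=X_n\cup f_n(X_n)\cup\{x_{n+1}\},\quad G'=\langle G_n,h_n\rangle, \]
obtaining $\Gamma$ and $Y$. Since $H$ is omnigenous, there are a finite group $G_{n+1}$ with $G'\leq G_{n+1}\leq H$ and a surjective homomorphism $\Psi\colon G_{n+1}\to\Gamma$ which is the identity on $G'$. Let $G_{n+1}$ act on $X_{n+1}=Y$ through $\Psi$. This extends the previous action, and (1) and (2) are clear. For (3), let $B\subseteq\Gamma$ and $B_n=\Psi^{-1}(B)\subseteq G_{n+1}$ be the sets of elements which move no point of $X_n$ by more than $\delta_n$. For $A\subseteq G_{n+1}$ we have $B_nA=\Psi^{-1}(B\Psi(A))$. As the fibers of $\Psi$ have equal size,
\begin{equation}\label{eq:levy}
\mu(A)\bigl(1-\mu(B_nA)\bigr)\leq\mu(\Psi(A))\bigl(1-\mu(B\Psi(A))\bigr)\leq\delta_n.
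\end{equation}
This completes the construction.

By (1), the union of the actions is a faithful action of $H$ on $\U_\Delta$, so we may view $H$ as a subgroup of $\Iso(\U_\Delta)$. By (2), its closure contains every $f_n$, so it is dense. Finally, any neighborhood $O$ of the identity, in $H$ or in $\Iso(\U_\Delta)$, contains a set of the form
\[ \{g\in H\colon d(gx,x)<\varepsilon\text{ for all }x\in X_k\}. \]
It therefore contains $B_n$ for all large $n$. If $A_n\subseteq G_n$ and $\liminf_n\mu(A_n)>0$, then for large $n$ we get from \eqref{eq:levy} that
\[ 1-\mu(OA_{n+1}\cap G_{n+1})\leq\frac{\delta_n}{\mu(A_{n+1})}\longrightarrow0. \]
Hence $(G_n)$ is a witnessing sequence for both $H$ and $\Iso(\U_\Delta)$.
\end{proof}

\begin{corollary}[{\cite[Corollary 6.7]{DGY}}]
For $\Delta$ as above, $\Iso(\U_\Delta)$ has the strong L\'evy property, and so does Hall's universal locally finite group in a suitable metrizable group topology.
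\end{corollary}

\begin{proof}
Hall's group \cite{Hall} is countable, locally finite and omnigenous; indeed, its defining extension property allows $\Psi$ to be an isomorphism.
\end{proof}

To prove the first assertion alone, one can also dispense with $H$ and take $G'=G_n$ and $G_{n+1}=\Gamma$ in the recursion.

\section{The L\'evy Property in Continuous Logic}\label{sec:logic}

We recall the setting of \cite{GR} in the form in which it is used in \cite[Section 8]{DGY}. A \emph{Lipschitz signature} $\Lan$ has finitely many relation symbols, and each $r$-ary symbol $R$ comes with constants $c_1,\dots,c_r>0$, depending on $R$. A \emph{structure} is a metric space $(M,d)$, not necessarily complete, with functions $R\colon M^r\to[0,1]$ satisfying
\[ |R(\bar x)-R(\bar y)|\leq d^R(\bar x,\bar y):=\sum_{j=1}^rc_j\,d(x_j,y_j). \]
Embeddings and actions are now required to preserve the relations, and $\Iso(M)$ denotes the automorphism group with the topology of pointwise convergence.

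A distance value set $\Delta$ and a set $V\subseteq[0,1]$ containing $0$ form a \emph{good value pair} if each of the constants $c$ of $\Lan$ satisfies the following:
\begin{itemize}
\item $c\sup\Delta\geq1$;
\item $v-ct\in V$ whenever $v\in V$, $t\in\Delta$ and $v>ct$.
\end{itemize}
A structure is \emph{$(\Delta,V)$-valued} if its metric is a $\Delta$-metric and its relations take values in $V$. For a countable good value pair, $\U_{(\Delta,V)}$ is the Fra\"iss\'e limit of the finite $(\Delta,V)$-valued structures. The \emph{Urysohn structure} $\U_\Lan$ is the complete separable structure which has the Urysohn property for all finite structures; for it we set $\Delta=(0,\infty)$ and $V=[0,1]$. Each of these structures has the Urysohn property for finite $(\Delta,V)$-valued structures, and each is ultrahomogeneous by the usual back-and-forth argument.

\begin{theorem}\label{thm:logic}
Let $\Lan$ be a Lipschitz signature. Let $U$ be either $\U_\Lan$ or $\U_{(\Delta,V)}$, where $(\Delta,V)$ is a countable good value pair with $\inf\Delta=0$. Then every countable omnigenous locally finite group is isomorphic to a dense subgroup of $\Iso(U)$ with the strong L\'evy property. In particular, $\Iso(U)$ has the strong L\'evy property.
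\end{theorem}

The last assertion for $\U_\Lan$ is \cite[Corollary 8.15]{DGY}.

\begin{proof}
Lemma~\ref{lem:perm} holds for $U$ with the same proof, the maps $a_g$, and hence the maps $\theta$, now being automorphisms. The space $E$ remains a plain metric space. Follow the proof of Proposition~\ref{prop:step}, choosing $F$ so that $cD\geq1$ for all the constants $c$. This is possible because a bounded $\Delta$ contains its supremum. The only new task is to extend each relation $R$ from $Z$ to $Y$, invariantly under $\Gamma$, before embedding $Y$ into $U$.

Let $\bar x,\bar y\in Z^r$ and $\tau\in K$, and take $\theta$ from Lemma~\ref{lem:perm}(d). Since $R(\bar x)=R(\theta\bar x)$ and $c_jD\geq 1$,
\begin{align*}
R(\bar x)-R(\bar y)&\leq\min\{1,d^R(\theta\bar x,\bar y)\}\\
&\leq\sum_jc_j\min\{D,d(\theta x_j,y_j)\}\leq\sum_jc_j\,d_E(\tau x_j,y_j).
\end{align*}
Averaging over the coordinates $\tau=\gamma_1,\dots,\gamma_m$ of an element $\gamma\in\Gamma$, and using $\rho\leq d_Y$, we obtain
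\begin{equation}\label{eq:rel}
R(\bar x)-d_Y^R(\gamma\bar x,\bar y)\leq R(\bar y)\qquad(\bar x,\bar y\in Z^r,\ \gamma\in\Gamma).
\end{equation}
Now use McShane's formula \cite{McShane}, as is done in \cite[Section 3]{GR}: for $\bar y\in Y^r$, put
\[ R^Y(\bar y)=\max\Bigl(\{0\}\cup\bigl\{R(\bar x)-d_Y^R(\gamma\bar x,\bar y)\colon\bar x\in Z^r,\ \gamma\in\Gamma\bigr\}\Bigr). \]
This function is $\Gamma$-invariant and $1$-Lipschitz for $d_Y^R$. It agrees with $R$ on $Z^r$, by \eqref{eq:rel} and the choice $\bar x=\bar y$, $\gamma=e$. Each of its positive values arises from an element of $V$ by successively subtracting numbers $c_jt$ with $t\in\Delta$, and so lies in $V$. Thus $Y$ is a finite $(\Delta,V)$-valued structure extending $Z$ on which $\Gamma$ acts by automorphisms, and Proposition~\ref{prop:step} holds for $U$.

The proof of Theorem~\ref{thm:main} now applies to $\U_{(\Delta,V)}$ without change. For $\U_\Lan$, let $(x_n)$ be a dense sequence. The action of $H$ on $\bigcup_nX_n$ extends by continuity to an action on $\U_\Lan$ by automorphisms. Pointwise convergence of isometries can be tested on a dense set, so the rest of the proof is again unchanged.
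\end{proof}

\begin{remark}
Theorems 6.6 and 8.14 of \cite{DGY} concern a particular copy of Hall's group, namely the acting group in the Fra\"iss\'e limit of finite actions. They also follow from Proposition~\ref{prop:step}. That limit is an increasing union of finite subactions, and every finite extension of a finite subaction embeds into the limit over that subaction. Alternately enlarge the current subaction, so as to exhaust the limit, and apply the proposition with $f=\id$, $Z=X$ and $G'=G$. This gives a chain satisfying (3), which is a witnessing sequence by the last paragraph of the proof of Theorem~\ref{thm:main}.
\end{remark}

\end{document}
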